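# Threshold policies and Whittle indexability for all order-preserving two-state, two-action POMDPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a discounted partially observed Markov decision process (POMDP) with two hidden states and two actions. We prove that if the Bayesian updates preserve the order of beliefs, then a threshold policy is optimal. In the standard model, the hypothesis holds whenever both transition matrices have nonnegative determinant. The rewards, observation laws and discount factor are arbitrary, and no relation between the two actions is assumed.

It follows that every positively correlated two-state hidden Markov restless bandit is Whittle indexable. It also follows that, for positively correlated motion, Ross's moving-target search conjecture remains true when failed searches yield arbitrary noisy clues. For negative correlation, we prove indexability under one-sided sensing errors. With two-sided errors we disprove the threshold conjecture of Meshram, Manjunath and Gopalan.

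## 1. Introduction

### 1.1 The model

The hidden state and the action $k$ both lie in $\{0,1\}$. Action $k$ earns a reward given by a vector $r_k\in\mathbb R^2$ indexed by the state. Observations $o$ lie in an arbitrary $\sigma$-finite measure space.

The $(i,j)$ entry of the nonnegative matrix $M_k(o)$ is the discounted density of continuing, observing $o$ and moving to state $j$, given state $i$ and action $k$. We assume that the row sums of $\bar M_k=\int M_k(o)\,do$ are at most $\beta$, where $0<\beta<1$. This allows state-dependent termination, as in search.

We use unnormalised beliefs $u=(u_0,u_1)\in\mathbb R_+^2$. All functions of $u$ are positively homogeneous of degree one. For such a function, write
$$\phi[x]=\phi(1-x,x),\qquad \phi(s)=\phi(1,s),\qquad \phi(\infty)=\phi(0,1).$$
Thus $x$ is the probability of state 1 and $s$ is its odds. We identify a vector $r$ with the linear function $u\cdot r$, so its components are $r[0]$ and $r[1]$.

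The operators $\mathcal T_k\phi(u)=\int\phi(uM_k(o))\,do$ are monotone $\beta$-contractions in the norm $\sup_x|\phi[x]|$. The value function is the unique continuous solution of
$$V=\max(Q_0,Q_1),\qquad Q_k=r_k+\mathcal T_kV .$$
Put $D=Q_1-Q_0$. Action 1 is optimal where $D\ge0$, and action 0 where $D\le 0$.

Call the model **order-preserving** if
$$\det M_k(o)\ge0\quad\text{for all }k,o.$$
This says that each posterior is a nondecreasing function of the prior. In the standard model, $M_k(o)$ is $\beta$ times the product, in either order, of a transition matrix $P_k$ and a diagonal matrix of likelihoods. That model is order-preserving for every observation law as soon as
$$\rho_k:=\det P_k=P_k(1,1)-P_k(0,1)\ge0\qquad(k=0,1).$$

### 1.2 Previous results

**General POMDPs.** Albright [1] and Lovejoy [9] gave sufficient conditions for monotone policies; see also Krishnamurthy [5, Theorem 5.3.1]. Besides total positivity, these results need monotone rewards and conditions comparing the two actions. Such comparisons typically fail when the actions differ in the information they provide.

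**Search.** Ross [15] conjectured that a threshold policy is optimal when searching for a target that moves between two sites. MacPhee and Jordan [10] proved this for nonpositive determinant and for part of the positive range. Li [6] completed the proof and asked for other controlled-sensing POMDPs with threshold policies. His argument compares words of actions, and uses the fact that each action has only one nonterminal observation.

**Restless bandits.** Liu and Zhao [8] proved indexability, in the sense of Whittle [17], for two-state arms observed perfectly when activated. Beyond that model the results are partial.

- Meshram, Manjunath and Gopalan [12] allow noisy binary signals and action-dependent transitions. They prove threshold optimality when the $|\rho_k|$ are at most $1/5$ or $1/3$, depending on signs, and indexability if also $\beta<1/3$. Their Conjecture 1 asserts threshold optimality for all parameters.
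- Liu, Weber and Zhang [7] treat one-sided errors of probability $\varepsilon$. They prove threshold optimality for $\beta\le1/((3-\varepsilon)\rho)$ when $\rho>0$, and for $\beta\le1/((5-2\varepsilon)|\rho|)$ when $\rho<0$. They prove indexability under sufficient conditions such as $\beta\le1/2$.
- For the same model with $\rho>0$, Niño-Mora [14] recently verified sufficient conditions for indexability in several threshold regimes. He left the remaining regime open, with numerical evidence.
- Mate et al. [11] treat "collapsing bandits", which have perfect observations and action-dependent, positively correlated transitions. They prove indexability conditional on threshold optimality.

### 1.3 New results

**Theorem 1.** *In every order-preserving model, one of the following holds.*

1. *$D[\cdot]$ is affine and does not change sign, so one action is optimal everywhere.*
2. *There is $x^*\in(0,1)$ such that $D[x]$ is strictly negative on one side of $x^*$ and strictly positive on the other.*

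*In particular, a threshold policy is optimal.*

An **arm** is a model with $\bar M_k=\beta P_k$ for stochastic matrices $P_k$. Let $D_\lambda$ denote $D$ when each use of action 1 is charged $\lambda\in\mathbb R$.

**Theorem 2.** *Every order-preserving arm is Whittle indexable. More precisely, there is a continuous function $w:[0,1]\to\mathbb R$ such that*
$$\operatorname{sgn}D_\lambda[x]=\operatorname{sgn}(w(x)-\lambda)\quad\text{for all }x,\lambda .$$
*The index $w$ is strictly increasing, constant or strictly decreasing according as*
$$\frac{r_1[1]-r_1[0]}{1-\beta\rho_1}-\frac{r_0[1]-r_0[0]}{1-\beta\rho_0}\tag{1}$$
*is positive, zero or negative.*

For every discount factor, this settles threshold optimality and indexability in the models of [11] and [14], and in the positively correlated cases of [7] and [12]. It also allows both actions to be informative.

In the search problem, searching site $k\in\{0,1\}$ costs $C_k>0$ and overlooks a target present there with probability $\alpha_k<1$. After a failed search the target moves according to a stochastic matrix $P$. The aim is to minimise the undiscounted expected cost until detection.

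**Corollary 3.** *Let $\det P\ge0$. Suppose each failed search also yields a clue, whose law depends arbitrarily on the site searched and the target's location. Then it is optimal to search site 0 below some threshold belief and site 1 above it.*

With uninformative clues, this recovers the positive-determinant theorem of [6].

For negative correlation we consider the **sensing arm**. Both actions have the same transition matrix $P$. Action 0 gives no reward and no information. Action 1 has expected reward $x$ and gives a binary signal, success or failure, about the current state.

**Theorem 4.** *Consider sensing arms in which $P$ has positive entries and $\det P<0$.*

*(a) Suppose success has probability $0$ in state 0 and $1-\varepsilon\in(0,1)$ in state 1. Then for every $\beta$ the arm is indexable as in Theorem 2, with $w$ continuous and strictly increasing.*

*(b) There is such an arm, with both success probabilities in $(0,1)$, and a charge $\lambda$ for which $D_\lambda$ changes sign at least three times.*

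Part (a) and Theorem 2 remove the restrictions on the discount factor in [7] for both signs of the correlation. Part (b) disproves Conjecture 1 of [12] and shows that the hypothesis of Theorem 1 cannot be dropped. We do not decide indexability for negative correlation with two-sided errors.

### 1.4 Method

We fix a threshold and construct a reward for which it is optimal. The value function has a kink at the threshold, and the Bellman equation propagates that kink according to a dual Markov chain. A maximum principle for this chain shows that deviating from the threshold policy is unprofitable. A continuity argument then shows that these rewards exhaust all nontrivial cases.

Several ingredients have precedents. Starting from the threshold is in the spirit of Niño-Mora [13]. Property (5) below is a dual form of the log-odds contraction used by Li [6], and the dual chain is related to Siegmund duality [16]. Lemma 6 is a representation of the kind studied by Bank and El Karoui [2] and Föllmer and Knispel [3]. Its monotonicity comes from calibration against a stopping problem, as for the Gittins index [4]. No results from these papers are needed below.

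## 2. The dual chain

In Sections 2 and 3 the model is order-preserving.

Let $\mathcal C$ be the class of homogeneous functions $\phi$ for which $\phi[\cdot]$ is convex and Lipschitz. Equivalently, $\phi$ is the supremum of a bounded family of linear functions. The value of each policy is linear in $u$, so $V\in\mathcal C$. Also $\mathcal T_k\mathcal C\subseteq\mathcal C$, because $\mathcal T_k$ preserves convexity and Lipschitz continuity on $\mathbb R_+^2$.

Put $h_t(u)=(u_1-tu_0)^+$ for $0\le t<\infty$, and $h_\infty=0$. Let $\mathcal M$ be the set of nonnegative measures $m$ on $(0,\infty)$ with $\int(1+t)\,m(dt)<\infty$, and write $|m|$ for total mass. Since $h_t[x]=(1+t)\bigl(x-\frac t{1+t}\bigr)^+$, the members of $\mathcal C$ are exactly the functions
$$\phi=\text{linear}+\int h_t\,m(dt),\qquad m\in\mathcal M.\tag{2}$$
Here $m=\phi''$, the second derivative of $s\mapsto\phi(s)$.

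Let $M=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ be nonnegative with $ad\ge bc$. Then $h_t(uM)=\bigl((d-ct)u_1-(at-b)u_0\bigr)^+$, and so
$$h_t(uM)=(d-ct)^+\,h_{S(t)}(u)+(b-at)^+u_0,\qquad S(t)=\frac{(at-b)^+}{d-ct}.\tag{3}$$
The first term is omitted when $d\le ct$. Formula (3) is immediate if $d\ge ct$. If $d<ct$, then $act\ge ad\ge bc$ gives $at\ge b$, and both sides vanish.

Now let $a,b,c,d$ be the entries of $M_k(o)$. Define a random map $\Gamma_k:[0,\infty]\to[0,\infty]$ as follows. Choose $(o,\xi)$ according to the measure $do\,d\xi$ on $\{0\le\xi<d(o)\}$, whose total mass is at most $\beta$. Set
$$\Gamma_k(t)=\begin{cases}S(t)&\text{if }t<\infty\text{ and }\xi<d-ct,\\ \infty&\text{otherwise.}\end{cases}$$
With the remaining probability, set $\Gamma_k\equiv\infty$. Then
$$\mathcal T_kh_t=\mathbb E\,h_{\Gamma_k(t)}+\eta_k(t)u_0\quad\text{with }0\le\eta_k\le1,\tag{4}$$
$$t'\ge Rt\ \Longrightarrow\ \Gamma_k(t')\ge R\,\Gamma_k(t)\qquad(R\ge1),\tag{5}$$
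$$\mathbb P(\Gamma_k\equiv\infty)\ge1-\beta.\tag{6}$$
Property (4) is the integral of (3). For (5), note that $d-ct'\le d-ct$ and $(at'-b)^+\ge R(at-b)^+$.

For $m\in\mathcal M$ and $E\subseteq(0,\infty)$, put $K_km(E)=\int\mathbb P(\Gamma_k(t)\in E)\,m(dt)$. Since $h_0$ and $h_\infty$ are linear, (2) and (4) give
$$(\mathcal T_k\phi)''=K_k\phi''.\tag{7}$$
In particular, $K_k$ maps $\mathcal M$ into itself.

**Lemma 5.** *Let $f:(0,1]\to[0,1]$ be nondecreasing, and put $N_m(y)=\int_{(0,y]}f(t/y)\,m(dt)$ for $0<y<\infty$. Then*
$$\sup_yN_{K_km}(y)\le\beta\sup_yN_m(y).$$

*Proof.* Fix $y$ and a realisation $\Gamma$ of $\Gamma_k$. Let $E=\{t\in(0,\infty):0<\Gamma(t)\le y\}$, and suppose $E$ is nonempty.

For $t\le t'$ in $E$, (5) gives $y\ge(t'/t)\Gamma(t)$. Hence $y'=\sup E$ is finite, and $\Gamma(t)/y\le t/y'$ for all $t\in E$. Therefore
$$\int_Ef(\Gamma(t)/y)\,m(dt)\le N_m(y')\le\sup N_m .$$
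The expectation of the left side is $N_{K_km}(y)$. By (6), $E$ is nonempty with probability at most $\beta$. ∎

Let $(Z_n)$ be the Markov chain obtained by iterating independent copies of $\Gamma_1$, with $Z_0=t$ under $\mathbb P_t$. By (6) it is absorbed at $\infty$ in finite expected time. Put $\underline Z=\min_{n\ge0}Z_n$.

**Lemma 6.** *For each $s\in[0,\infty)$ there is a nondecreasing function $g_s$ on $[0,\infty)$ with $g_s(0)=0$ and $g_s(t)\ge(t-s)^+$, such that*
$$\mathbb E_t\,g_s(\underline Z)=(t-s)^+\qquad(0\le t<\infty).$$

*Proof.* Let $\tau=\inf\{n\ge1:Z_n\le Z_0\}$ and $p(t)=\mathbb P_t(\tau=\infty)$. By (6), $p(t)\ge1-\beta$. Define
$$g_s(t)=\frac{(t-s)^+-\mathbb E_t[(Z_\tau-s)^+;\ \tau<\infty]}{p(t)}.$$
Since $Z_\tau\le t$, we have $(t-s)^+\le g_s(t)\le(t-s)^+/(1-\beta)$.

Consider the equation
$$G(t)=p(t)g_s(t)+\mathbb E_t[G(Z_\tau);\ \tau<\infty].$$
The function $(t-s)^+$ solves it by definition. The function $\mathbb E_tg_s(\underline Z)$ solves it by the strong Markov property. On each interval $[0,t_0]$, the right side is a $\beta$-contraction on bounded functions. So the two solutions agree.

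It remains to prove that $g_s$ is nondecreasing. For $0<t<\infty$ put
$$\Phi_t=\frac1{p(t)}\,\mathbb E_t\sum_{0\le n<\tau}h_{Z_n}.$$
This function is continuous by dominated convergence. It is nonnegative and vanishes exactly at odds in $[0,t]$. By (4) and telescoping,
$$\Phi_t-\mathcal T_1\Phi_t=\frac{h_t-\mathbb E_t[h_{Z_\tau};\ \tau<\infty]}{p(t)}-\text{const}\cdot u_0 .$$
Substituting $h_t(s)=s-t+(t-s)^+$ gives
$$\Phi_t(s)=s-\gamma(t)+\mathcal T_1\Phi_t(s)+g_s(t),$$
where $\gamma(t)$ does not depend on $s$.

Both $\Phi_t(s)$ and $g_s(t)$ are nonnegative. The first vanishes for $s\le t$ and the second for $s\ge t$. Consequently
$$\Phi_t=\bigl(u_1-\gamma(t)u_0+\mathcal T_1\Phi_t\bigr)^+,\qquad g_s(t)=\bigl(\gamma(t)-s-\mathcal T_1\Phi_t(s)\bigr)^+.\tag{8}$$
The first equation is the Bellman equation of a stopping problem. Its solution is unique and is nonincreasing in the parameter $\gamma$.

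Let $t<t'$. If $\gamma(t)\ge\gamma(t')$, then $\Phi_t\le\Phi_{t'}$, which is false at odds $t'$. Hence $\gamma(t)<\gamma(t')$ and $\Phi_t\ge\Phi_{t'}$. The second equation in (8) now gives $g_s(t)\le g_s(t')$. ∎

## 3. A maximum principle

The next lemma is the main step.

**Lemma 7.** *Let $0<z<\infty$, and let $m\in\mathcal M$ satisfy*
$$m\le K_0m\ \text{ on }(0,z),\qquad m\le K_1m\ \text{ on }(z,\infty).\tag{9}$$

*(i) We have $|m|\le m\{z\}/(1-\beta)^2$ and $\int t\,m(dt)\le z\,m\{z\}/(1-\beta)^2$.*

*(ii) If $m=K_1m$ on $(z,\infty)$, then for $0\le s<z$,*
$$\int(t-s)^+\,(m-K_1m)(dt)\ \ge\ (1-\beta)^2\,|m|\,(z-s).$$

*Proof.* For $0<y<\infty$ put
$$\psi_y(t)=\mathbb P_t(Z_n>y\text{ for all }n\ge1),\qquad \chi_y(t)=\mathbb P_t(\underline Z>y)=\mathbf 1_{\{t>y\}}\psi_y(t).$$
By (6), $\psi_y\ge1-\beta$. Running two chains with the same random maps, (5) shows that $\psi_y$ is nondecreasing and that
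$$\psi_{Ry}(Rt)\ge\psi_y(t)\qquad(R\ge1).\tag{10}$$

*Step 1: a balance identity.* Set
$$\sigma=m-K_1m,\qquad \kappa=\int\mathbb P(\Gamma_1(t)=\infty)\,m(dt),\qquad \Lambda(y)=\int_{(0,y]}\psi_y\,dm .$$
We have $\psi_y(t)=\mathbb E\,\chi_y(\Gamma_1(t))$, with $\chi_y(0)=0$ and $\chi_y(\infty)=1$. Thus $\int\psi_y\,dm=\kappa+\int\chi_y\,d(K_1m)$. Subtracting $\int\chi_y\,dm$ gives
$$\Lambda(y)=\kappa-\int\chi_y\,d\sigma.\tag{11}$$
For $y\ge z$ we have $0\le\chi_y\le\chi_z$, and both functions vanish on $(0,z]$. Since $\sigma\le0$ on $(z,\infty)$, it follows that
$$\Lambda(y)\le\Lambda(z)\qquad(y\ge z).\tag{12}$$

*Step 2: the maximum is at the threshold.* Take $f(v)=\psi_z(vz)$ in Lemma 5. Write $N=N_m$ and $\omega=\sup_yN(y)$, so that $(1-\beta)|m|\le\omega\le|m|$. By (10),
$$N(y)\le\Lambda(y)\quad(y\ge z),\qquad \Lambda(y)\le N(y)\quad(y\le z).\tag{13}$$
Since $m\le K_0m$ on $(0,z)$, Lemma 5 for action 0 gives
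$$N(y)\le\beta\omega\quad(y<z),\qquad N(z)\le\beta\omega+m\{z\}.\tag{14}$$
By (12)–(14), $N(z)=\Lambda(z)$ and $\omega\le\max(\beta\omega,\Lambda(z))$. Therefore
$$\omega=\Lambda(z)\le\beta\omega+m\{z\}.$$
Together with $\omega\ge(1-\beta)|m|$, this proves the first bound in (i).

For the second bound, exchange the names of the two states and of the two actions. The new model is order-preserving. Since $h_t(u)=t(u_0-u_1/t)^++\text{linear}$, the exchange replaces each second-derivative measure $m$ by the image of $t\,m(dt)$ under $t\mapsto1/t$. By (7), hypothesis (9) is preserved, with threshold $1/z$. The first bound in the new model is the second bound in the original one.

*Step 3: proof of (ii).* Now $\sigma$ is carried by $(0,z]$, so (11) gives $\kappa=\Lambda(z)=\omega$. By (11), (13) and (14),
$$\int\mathbb P_t(\underline Z>y)\,\sigma(dt)=\omega-\Lambda(y)\ge(1-\beta)\omega\qquad(0<y<z).\tag{15}$$
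By bounded convergence, the lower bound also holds at $y=0$. It likewise holds for the events $\{\underline Z\ge y\}$ with $0<y\le z$.

Let $g_s$ be as in Lemma 6. For $0<v<g_s(z)$, the set $\{g_s>v\}$ is an upper interval that contains $z$ but not $0$. So the lower bound applies to the event $\{g_s(\underline Z)>v\}$. Also $g_s(\underline Z)\le g_s(z)$ whenever $Z_0\le z$. Hence
$$\int(t-s)^+\sigma(dt)=\int_0^{g_s(z)}\!\!\int\mathbb P_t\bigl(g_s(\underline Z)>v\bigr)\,\sigma(dt)\,dv\ \ge\ (1-\beta)\,\omega\,g_s(z).$$
Finally, $\omega\ge(1-\beta)|m|$ and $g_s(z)\ge z-s$. ∎

## 4. Proofs of Theorems 1 and 2 and Corollary 3

Subtracting the linear function $\ell=(I-\bar M_0)^{-1}r_0$ from $V$ leaves $D$ unchanged. It replaces the two rewards by $0$ and
$$r=r_1-(I-\bar M_1)\ell .$$
For Theorems 1 and 2 we may therefore assume that action 0 has zero reward. We keep the dynamics fixed and let the reward $r\in\mathbb R^2$ of action 1 vary.

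**Proposition 8.** *For each $z\in(0,\infty)$ there is a reward $r^z$ with the following properties.*

- **(R1)** *For the reward $r^z$, $D<0$ at odds in $[0,z)$ and $D>0$ at odds in $(z,\infty]$.*
- **(R2)** *Every reward for which $D\le0$ on $[0,z]$ and $D\ge0$ on $[z,\infty]$ is a nonnegative multiple of $r^z$.*

*Proof.* Define the positive operator
$$Lm=(K_0m)|_{(0,z)}+(K_1m)|_{(z,\infty)}.$$
The partial sums $m_n=\sum_{j=0}^nL^j\delta_z$ lie in $\mathcal M$. They satisfy $m_n\le\delta_z+Lm_n$ and $m_n\{z\}=1$. By Lemma 7(i), they increase to a measure $m\in\mathcal M$, and $m=\delta_z+Lm$.

Take $\phi\in\mathcal C$ with $\phi''=m$. By (7), $\phi-\mathcal T_0\phi$ agrees with a linear function on $[0,z]$. Since $I-\bar M_0$ is invertible, we can add a linear function to $\phi$ so that
$$\phi=\mathcal T_0\phi\quad\text{on }[0,z].$$
Similarly, $\phi-\mathcal T_1\phi$ agrees on $[z,\infty]$ with a linear function, which we call $r^z$.

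The function $\phi-r^z-\mathcal T_1\phi$ vanishes on $[z,\infty)$ and has second derivative $m-K_1m$. Its value at $s$ is therefore $\int(t-s)^+(m-K_1m)(dt)$. By Lemma 7(ii), this is strictly positive for $0\le s<z$.

The same argument with states and actions exchanged gives $\phi>\mathcal T_0\phi$ on $(z,\infty]$. Thus $\phi$ solves the Bellman equation for the reward $r^z$, and (R1) holds.

For (R2), let $V$ be the value for such a reward $r$, and put $J=V''\{z\}\ge0$. By (7), $V''=J\delta_z+LV''$. Iterating gives $V''\ge Jm$. The nonnegative measure $V''-Jm$ is fixed by $L$ and has no atom at $z$, so it vanishes by Lemma 7(i).

Hence $V-J\phi$ is linear. It agrees with its image under $\mathcal T_0$ on $[0,z]$, so it is zero. Comparing the equations on $[z,\infty]$ gives $r=Jr^z$. ∎

**Proof of Theorem 1.** The function $D$ depends continuously on $r$ and is positively homogeneous in $r$. The case $r=0$ is trivial, so we work on the circle of directions of $r$.

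Let $A_0$ be the set of directions with $D\le0$ everywhere, and $A_1$ the set with $D\ge0$ everywhere.

- On $A_0$ we have $V=0$ and $D=r$. Conversely, $r\le 0$ gives $V=0$. So $A_0=\{r\le0\}$.
- On $A_1$ we have $V=(I-\bar M_1)^{-1}r$ and $D=\tilde r$, where $\tilde r=(I-\bar M_0)(I-\bar M_1)^{-1}r$. Conversely, this $V$ solves the Bellman equation when $\tilde r\ge0$. So $A_1=\{\tilde r\ge0\}$.

These are disjoint closed arcs, and alternative 1 holds on both. Their complement consists of two open arcs. One, $G^+$, has the endpoint $(-1,0)$. The other, $G^-$, has the endpoint $(0,-1)$.

Let $\theta(z)$ be the direction of $r^z$. By (R1), $\theta$ is injective and avoids $A_0\cup A_1$. It is continuous: if $z_n\to z\in(0,\infty)$, every limit point of $\theta(z_n)$ satisfies the hypothesis of (R2), and so equals $\theta(z)$.

As $z\to0$, every limit point of $\theta(z)$ lies in $A_1$. As $z\to\infty$, every limit point has $D\le0$ and $D[1]\ge0$, and so is the direction $(-1,0)$. By connectedness, $\theta$ is a homeomorphism from $(0,\infty)$ onto $G^+$.

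Thus alternative 2 holds on $G^+$ by (R1). Exchanging the states gives the same conclusion on $G^-$, with the signs reversed. ∎

**Proof of Theorem 2.** The charge replaces $r$ by $r-\lambda\mathbf 1$. Since $\bar M_k\mathbf 1=\beta\mathbf 1$, it also replaces $\tilde r$ by $\tilde r-\lambda\mathbf 1$.

Call $v[1]-v[0]$ the slope of a vector $v$. The matrix $I-\beta P_k$ multiplies slopes by $1-\beta\rho_k>0$. So the slopes of $r$ and $\tilde r$ both have the sign of (1).

If the slope is zero, then $D_\lambda\equiv r[0]-\lambda$, and $w$ is constant.

Suppose the slope is positive. Then $r-\lambda\mathbf 1$ lies in $A_1$ exactly when $\lambda\le\tilde r[0]$, and in that case $D_\lambda[x]=\tilde r[x]-\lambda$. It lies in $A_0$ exactly when $\lambda\ge r[1]$, and in that case $D_\lambda[x]=r[x]-\lambda$. At $\lambda=r[1]$ its direction is $(-1,0)$.

The line $r-\lambda\mathbf 1$ misses the origin, so its direction is a continuous injective function of $\lambda$. This function therefore maps $(\tilde r[0],r[1])$ homeomorphically onto $G^+$. Composing with $\theta^{-1}$ shows that the threshold belief is an increasing homeomorphism from $(\tilde r[0],r[1])$ onto $(0,1)$.

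Let $w$ be its inverse, extended by $w(0)=\tilde r[0]$ and $w(1)=r[1]$. The sign identity follows from (R1) and the two formulas for $D_\lambda$ above. Negative slope is handled by exchanging the states. ∎

The proof also gives a formula for the index. For positive slope and $z=x/(1-x)\in(0,\infty)$, the vector $r-w(x)\mathbf 1$ is a positive multiple of $r^z$. Hence
$$w(x)=r[0]-\frac{r[1]-r[0]}{r^z[1]-r^z[0]}\;r^z[0].$$

**Proof of Corollary 3.** First introduce a discount factor $\beta<1$, with rewards $-C_k$. Each $M_k(o)$ is a nonnegative diagonal matrix times $P$, so Theorem 1 applies. Write $V^\beta\le0$ and $D^\beta$ for the resulting functions.

When the target's location is known, clues carry no information. Hence
$$D^\beta[0]=C_0-C_1+\beta(1-\alpha_0)V^\beta[P(0,1)],$$
$$D^\beta[1]=C_0-C_1-\beta(1-\alpha_1)V^\beta[P(1,1)].$$
So $D^\beta[0]\le D^\beta[1]$. By Theorem 1, there is no pair $x<x'$ with $D^\beta[x]>0>D^\beta[x']$.

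Always searching the likelier site costs at most $2\max_kC_k/\min_k(1-\alpha_k)$ in expectation. So $V^\beta[\cdot]$ decreases to a bounded function $V^*\le0$ as $\beta\uparrow1$. By dominated convergence, $V^*$ solves the undiscounted Bellman equation, and $D^\beta\to D^*$ pointwise. The limit $D^*$ has no pair of the above kind. Hence some threshold policy attains the maximum in that equation.

Every policy has total reward at most $V^\beta$ for each $\beta$, and so at most $V^*$. For the threshold policy, iterating the Bellman equation and using $V^*\le0$ shows that its $n$-step reward is at least $V^*$. Letting $n\to\infty$ proves that it is optimal. ∎

## 5. Negative correlation

### 5.1 Proof of Theorem 4(a)

The description of $G^+$ and the positive-slope case of Theorem 2 used order preservation only through Proposition 8. So it suffices to prove that proposition for this arm. In this subsection, thresholds and second derivatives refer to the belief coordinate $x$.

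The success term of $\mathcal T_1\phi$ is linear. The belief updates after no observation and after a failure are
$$B_0x=P(0,1)+\rho x,\qquad B_1x=B_0\Bigl(\frac{\varepsilon x}{1-x+\varepsilon x}\Bigr),\qquad\rho=\det P<0 .$$
We use three facts.

1. Both maps are strictly decreasing, and $B_0\le B_1$.
2. The point $B_k^2x$ lies between $x$ and $B_kx$, and differs from $x$ unless $B_kx=x$. This holds because $B_k$ is decreasing and, being induced by a positive matrix, strictly contracts log-odds distances.
3. The measure $(\mathcal T_k\phi)''$ is the pullback of $\phi''$ under $B_k$, multiplied by a weight at most $\beta$. The weights are $\beta|\rho|$ and $\beta|\rho|\varepsilon/(1-x+\varepsilon x)$ respectively.

All three facts are preserved when both states and actions are exchanged.

Fix $z\in(0,1)$. Let $F=B_0$ on $(0,z)$ and $F=B_1$ on $(z,1)$, with orbits stopped at $z$. The operator $L$ is now a weighted pullback under $F$.

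By fact 2, if two consecutive points of an orbit lie strictly on the same side of $z$, then so do all later points. So there are at most $2n$ possible sequences of sides of length $n$. The map $F^n$ is injective on the points with a given sequence. Therefore
$$|L^nm|\le2n\beta^n|m|\qquad(n\ge1).$$
It follows that $m=\sum_{n\ge0}L^n\delta_z$ is finite, and that $Jm$ is the only finite nonnegative solution of $m'=J\delta_z+Lm'$. The construction of $\phi$ and $r^z$, and the proof of (R2), go through as before.

For (R1), note that $m$ is purely atomic, and that the orbit of each atom reaches $z$. Thus for an atom $y\ne z$, the point $Fy$ is not strictly on the same side of $z$ as $y$. Also $m\{y\}\le\beta\,m\{Fy\}$.

Let $c\ge z$ be an atom of $(\mathcal T_0\phi)''$. Then $y=B_0c$ is an atom of $m$. If $y>z$, facts 1 and 2 give $B_1y\ge B_0y>z$, which we have just excluded. So $y\le z$. Define
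$$c^*=z\ \text{ if }y=z,\qquad c^*=B_0y\ \text{ if }y<z .$$
In both cases $c^*\in[z,c]$ and $(\mathcal T_0\phi)''\{c\}\le\beta\,m\{c^*\}$.

The map $c\mapsto c^*$ is injective within each case. A collision between the cases would give $z$ two preimages under $B_0$, one at least $z$ and one below $z$. So the map is injective.

Consequently, the right derivative of $\phi-\mathcal T_0\phi$ at any $x\in[z,1)$ is
$$m([z,x])-(\mathcal T_0\phi)''([z,x])\ \ge\ (1-\beta)\,m([z,x])\ \ge\ 1-\beta .$$
Hence $\phi>\mathcal T_0\phi$ on $(z,1]$. Exchanging states and actions gives $\phi>r^z+\mathcal T_1\phi$ on $[0,z)$. This proves (R1). ∎

### 5.2 Proof of Theorem 4(b)

We return to odds, and start with $P=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. Put
$$\mu=\tfrac{11}{10},\qquad H=1+\mu+\mu^2,\qquad q=\frac{1+\mu}H .$$
Let the success probabilities in states 0 and 1 be $q$ and $\mu q$. The failure probabilities are then $\mu^2/H$ and $1/H$. With charge $\lambda$,
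$$Q_0(u)=\beta V(u_1,u_0),$$
$$Q_1(u)=u_1-\lambda(u_0+u_1)+\beta q\,V(\mu u_1,u_0)+\frac\beta H\,V(u_1,\mu^2u_0).$$

We claim that for every $\beta$ sufficiently close to 1, there are $\lambda\in[0,1]$ and $s<s'$ with $D_\lambda(s)>0>D_\lambda(s')$.

Suppose this fails along a sequence $\beta\uparrow1$. For each such $\beta$, the closed sets
$$\{\lambda:D_\lambda\le0\text{ on }[0,\mu]\},\qquad\{\lambda:D_\lambda\ge0\text{ on }[\mu,\infty]\}$$
cover $[0,1]$. The first contains $1$ and the second contains $0$, so they have a common point $\lambda=\lambda_\beta\in[0,1]$.

For this charge, $V=Q_0$ on $[0,\mu]$ and $V=Q_1$ on $[\mu,\infty]$. At odds in $[1/\mu,\mu]$ we get $V=\beta^2V$, so $V=0$ there. Evaluating $V=Q_1$ at odds $\mu$ and $\mu^2$ gives
$$0=\mu-\lambda(1+\mu)+\beta^2q\,V(\mu^2),\qquad V(\mu^2)=\mu^2-\lambda(1+\mu^2)+\beta^2q\,V(\mu^3).\tag{16}$$
At $u=(\mu,1)$, the inequality $Q_1\le V$ reads
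$$1-\lambda(1+\mu)+\frac\beta H\,V(\mu^3)\le0.\tag{17}$$

Next we show that $\lambda_\beta\to1$. Fix $\lambda_0<1$ and start from the uniform prior. Finitely many samples at even times identify the initial state with error probability less than $1-\lambda_0$. After these samples, activate at every time whose parity is believed to correspond to state 1. At charge $\lambda_0$, the value of this policy tends to $+\infty$ as $\beta\uparrow1$.

The value is nonincreasing in the charge, and at charge $\lambda_\beta$ it is zero at the uniform prior. So $\lambda_\beta>\lambda_0$ eventually.

Now (16) gives $V(\mu^2)\to1/q$ and $V(\mu^3)\to(1+q)/q^2$. The left side of (17) therefore tends to
$$-\mu+\frac{1+q}{Hq^2}=1-\mu+\frac1{(1+\mu)^2}=\frac{100}{441}-\frac1{10}>0 .$$
This contradiction proves the claim.

The charge in the claim lies in $(0,1)$, because $D_0\ge0$ and $D_1\le0$. Also $D_\lambda[0]=-\lambda<0$ and $D_\lambda[1]=1-\lambda>0$. So $D_\lambda$ takes the signs $-,+,-,+$ at four increasing beliefs.

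For fixed $\beta$, the contraction property shows that $D_\lambda$ depends continuously on $P$. The four strict signs therefore persist for nearby matrices $P$ with positive entries. ∎

In [12] the active reward is the success probability, here $q+q(\mu-1)x$, and passivity earns a constant subsidy. This differs from our normalisation only by a positive scaling and a shift of the charge. So the example contradicts Conjecture 1 of [12].
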